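\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\A{\mathcal{A}}
\def\ub{\bar{u}}
\allowdisplaybreaks
\begin{document}

\title{Exact Convergence Rates and Asymptotic Expansion toward the Blasius Profile in the Steady Prandtl Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast a solution $u$ of the steady Prandtl equation with constant outer flow approaches the Blasius profile $\ub$. Jia, Lei and Yuan proved $\|u-\ub\|_{L^\infty_y}\lesssim (x+1)^{-1}$ for small localized perturbations, and for data with $0\le u_0\le1$ and $1-u_0=O(y^{-4})$.

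We treat every Oleinik solution, with no further assumption. Down to the rate $x^{-1}$, we show that $u-\ub$ has the same decay rates as the solution of a linear heat equation with data $u_0-1$. This gives a necessary and sufficient condition for the rate $x^{-1}$. When $u_0-1$ has one sign near infinity, the condition is $\int y|u_0-1|\,dy<\infty$. We also estimate all derivatives, without monotonicity or concavity. Finally, we go below the rate $x^{-1}$. After an explicit shift of the origin, the optimal rate is $x^{-\lambda_2}$, where $\lambda_2\in(\frac74,2)$ is the second Libby--Fox exponent. For rapidly decaying $u_0-1$ we prove an asymptotic expansion to all orders.
\end{abstract}

\tableofcontents

\section{Introduction}
We consider the steady Prandtl equation with outer flow $1$:
\begin{equation}\label{prandtl}
\begin{cases}
uu_x+vu_y-u_{yy}=0,\quad u_x+v_y=0,\qquad (x,y)\in\R^+\times\R^+;\\
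u(0,y)=u_0(y),\quad [u,v]|_{y=0}=0,\quad \lim_{y\to\infty}u(x,y)=1.
\end{cases}
\end{equation}

\subsection{Physical Background}
Prandtl \cite{Pr} derived \eqref{prandtl} as a model for the thin viscous layer along a flat plate in a uniform stream. The distance $x$ along the plate acts as a time, and $u_0$ is the inflow profile. Far downstream the layer forgets $u_0$ and takes a universal shape. This paper is about how fast that happens, and about which features of $u_0$ survive longest.

\subsection{Solutions of Prandtl's Equations}
Throughout the paper we assume Oleinik's conditions: for some $\alpha\in(0,1)$,
\begin{equation}\label{data}
\begin{gathered}
u_0\in C^{2,\alpha}_b([0,\infty)),\quad u_0(0)=0,\quad u_0'(0)>0,\quad u_0(y)>0\ \text{ for } y>0,\\
u_0''(y)=O(y^2)\ \text{ as }y\to0,\qquad u_0(y)\to1\ \text{ as }y\to\infty.
\end{gathered}
\end{equation}

\begin{theorem}[\bf Oleinik \cite{OS}; Wang--Zhang \cite{WZ1}]\label{oleinik}
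Under \eqref{data}, problem \eqref{prandtl} has a global classical solution. The function $u$ is continuous on $[0,\infty)^2$, bounded on each strip $0\le x\le X$, positive for $y>0$, and $C^\infty$ on $\{x>0,\ y\ge0\}$.
\end{theorem}

In the von Mises coordinates $X=x$, $\psi=\int_0^yu(x,y')\,dy'$, the problem becomes a porous medium equation on the half-line:
\begin{equation}\label{pme}
u_X=\tfrac12(u^2)_{\psi\psi},\qquad u(X,0)=0,\qquad u(X,\infty)=1.
\end{equation}
We use the same letter for a solution in both coordinate systems. Each solution is transformed with its own stream function.

The Blasius profile \cite{Bl} is the self-similar solution
\[
\ub(x,y)=f'(\eta),\quad \eta=\frac{y}{\sqrt{x+1}},\qquad f'''+\tfrac12ff''=0,\quad f(0)=f'(0)=0,\quad f'(\infty)=1.
\]
In von Mises coordinates $\ub=F(\psi/\sqrt{X+1})$, where $F=f'\circ f^{-1}$. We put $W=F^2$.

\begin{question}\label{question}
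Given $u_0$, at what rate does $u-\ub$ tend to zero, and what is its asymptotic form?
\end{question}

\subsection{Results in Existing Literature}
Serrin \cite{Se} proved that $\|u-\ub\|_{L^\infty_y}\to0$, and Peletier \cite{Pe2} obtained convergence in an integral sense. Iyer \cite{Iy} proved a rate close to $x^{-1/2}$ for small localized perturbations of $\ub$. Wang and Zhang \cite{WZ2} obtained $x^{-1/2}\log x$ for large data with Gaussian tails. They also estimated derivatives for concave data, and left open whether concavity can be removed. The starting point of this paper is the following result.

\begin{theorem}[\bf Jia--Lei--Yuan \cite{JLY}]\label{jly}
One has $\|u-\ub\|_{L^\infty_y}\lesssim(x+1)^{-1}$ in each of the following cases:
\begin{itemize}
\item[(1)] $(1+y)(u_0-\ub_0)\in L^1$, and $\sum_{j\le2}\|(1+y)\p_y^j(u_0-\ub_0)\|_{L^2}$ is small, where $\ub_0=\ub(0,\cdot)$;
\item[(2)] $0\le u_0\le1$ and $|u_0-1|\lesssim(1+y^4)^{-1}$.
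\end{itemize}
\end{theorem}

The shifted profiles $f'(y/\sqrt{x+x_0})$ show that this rate is attained. Gao and Zhao \cite{GZ} proved the same rate when $|u_0-1|\lesssim e^{-\varepsilon y^2}$. They also proved
\begin{equation}\label{gz}
\|\p_x^i\p_y^j(u-\ub)\|_{L^\infty_y}\lesssim(x+1)^{-1-i-\frac j2}
\end{equation}
for regular data with Gaussian decay that are either concave or close to $\ub_0$.

Beyond the order $x^{-1}$ there is a classical formal theory. Stewartson \cite{St} and Libby and Fox \cite{LF} studied modes of the linearized equation that decay like $x^{-\lambda_j}$, with $\lambda_1=1$ and, numerically, $\lambda_2\approx1.887$. Fox and Chen \cite{FC} and Ting and Chen \cite{TC} improved the approximation by moving the origin of the Blasius profile. We are not aware of an earlier justification of this picture for the nonlinear problem.

\subsection{Main Results}
Let $\psi_0(y)=\int_0^yu_0$. Let $h$ solve the heat equation $h_x=h_{\psi\psi}$ on $\psi>0$, with $h|_{\psi=0}=0$ and with initial value $u_0-1$ written in the variable $\psi$. Explicitly,
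\begin{gather*}
h(x,\psi)=\int_0^\infty G\big(x,\psi,\psi_0(y)\big)\,(u_0(y)-1)\,u_0(y)\,dy,\\
G(x,\psi,\psi')=\frac{e^{-(\psi-\psi')^2/4x}-e^{-(\psi+\psi')^2/4x}}{\sqrt{4\pi x}}.
\end{gather*}
Define
\[
K(x)=1+\sup_{0\le t\le x}(t+1)\|h(t)\|_{L^\infty}.
\]
Since $u_0\to1$, we have $\|h(x)\|_{L^\infty}\to0$, and so $K(x)=o(x)$. Our first result applies to all data.

\begin{theorem}\label{main1}
For every $u_0$ satisfying \eqref{data} and every $x\ge0$,
\begin{equation}\label{twosided}
1+\sup_{0\le t\le x}(t+1)\|u(t)-\ub(t)\|_{L^\infty_y}\ \sim\ K(x).
\end{equation}
The same holds with the difference taken in von Mises coordinates. The constants depend only on upper and lower bounds for $u(0,\psi)/\ub(0,\psi)$. In particular, for $0<\gamma\le1$,
\[
\|u-\ub\|_{L^\infty_y}=O(x^{-\gamma})\quad\Longleftrightarrow\quad\|h(x)\|_{L^\infty}=O(x^{-\gamma}).
\]
\end{theorem}

The next theorem contains both cases of Theorem \ref{jly} and identifies the leading term.

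\begin{theorem}\label{main2}
Suppose that
\begin{equation}\label{moment}
\int_0^\infty y\,|u_0(y)-1|\,dy<\infty,
\end{equation}
and set
\begin{equation}\label{x0}
x_0=2\int_0^\infty\psi_0(y)\,u_0(y)\,(1-u_0(y))\,dy.
\end{equation}
Then $\|u-\ub\|_{L^\infty_y}\lesssim(x+1)^{-1}$, and
\begin{equation}\label{leading}
\lim_{x\to\infty}\Big\|x(u-\ub)-\frac{1-x_0}{2}\,\eta f''(\eta)\Big\|_{L^\infty_y}=0.
\end{equation}
Conversely, if $\|u-\ub\|_{L^\infty_y}=O(x^{-1})$ and $u_0-1$ does not change sign for large $y$, then \eqref{moment} holds.
\end{theorem}

\begin{example}\label{ex}
(a) Suppose $|u_0-1|\sim y^{-p}$ for large $y$, with $p>0$. For large $x$, $K(x)$ is comparable to $x^{1-p/2}$ if $p<2$, to $\log x$ if $p=2$, and to $1$ if $p>2$. So the optimal rates are $x^{-p/2}$, $x^{-1}\log x$ and $x^{-1}$.

(b) Suppose $u(0,\psi)-1=\p_\psi^2(\sin\psi/\log\psi)$ for large $\psi$. Then $K$ is bounded. So the rate $x^{-1}$ can hold with no algebraic decay of $u_0-1$, and the sign condition in the converse above is needed.
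\end{example}

Derivatives also need no assumption on the shape of $u_0$.

\begin{theorem}\label{main3}
For every $u_0$ satisfying \eqref{data}, all $i,j\ge0$ and all $x\ge1$,
\[
|\p_x^i\p_y^j(u-\ub)(x,y)|\lesssim K(x)\,(x+1)^{-1-i-\frac j2}(1+\eta)^i .
\]
If $|u_0-1|\lesssim y^{-2\gamma}$ for some $\gamma>1$, then \eqref{gz} holds for all $i,j\ge0$ and $x\ge1$.
\end{theorem}

To go below the rate $x^{-1}$ we introduce the operator
\begin{equation}\label{M}
\M=-F(Y)\,\p_Y^2-\frac Y2\,\p_Y\quad\text{in }L^2\Big(\R^+,\frac{dY}{FW'}\Big),
\end{equation}
with the Dirichlet condition at $Y=0$. Its spectrum is discrete (Lemma \ref{spectrum}). We write its eigenvalues as $\lambda_2-1<\lambda_3-1<\cdots$, with normalized eigenfunctions $\Theta_2>0,\Theta_3,\dots$. The function $(X+1)^{-\lambda_j}\Theta_j''(\psi/\sqrt{X+1})$ solves the linearization of \eqref{pme} at $\ub$, so these are the Libby--Fox modes. We use no numerical information, and we prove that $\frac74<\lambda_2<2$. Let
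\[
E=\{\lambda_{j_1}+\dots+\lambda_{j_n}:\ n\ge1,\ j_1,\dots,j_n\ge2\}.
\]
This is a discrete set with least element $\lambda_2$.

\begin{theorem}\label{main4}
Suppose $|u_0(y)-1|\lesssim y^{-2\gamma}$, where $\gamma>1$ and $\gamma\notin E$. Put $x_*=x+x_0$ and $\eta_*=y/\sqrt{x_*}$, with $x_0$ given by \eqref{x0}. There are finitely many smooth functions $\Phi_{\nu,n}$, whose derivatives of all orders have Gaussian decay, such that for large $x$
\begin{equation}\label{expansion}
u(x,y)=f'(\eta_*)+\sum_{\nu\in E,\ \nu<\gamma}\ \sum_{n\ge0}\frac{(\log x_*)^n}{x_*^{\nu}}\,\Phi_{\nu,n}(\eta_*)+\mathcal R(x,y),
\end{equation}
where
\[
\|\mathcal R\|_{L^\infty_y}\lesssim x^{-\gamma},\qquad \|\p_x^i\p_y^j\mathcal R\|_{L^\infty_y}\lesssim x^{-\sigma-i-\frac j2}\quad\text{for all }i,j\ge0\text{ and }\sigma<\gamma .
\]
If $\gamma>\lambda_2$, the part of the sum with $\nu=\lambda_2$ is $c\,x_*^{-\lambda_2}\Phi(\eta_*)$, where $c$ is a constant and
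\begin{equation}\label{Phi}
\Phi(\eta)=\frac{d}{d\eta}\Big[f'(\eta)\int_0^\eta\frac{\Theta_2''(f(\zeta))}{f'(\zeta)}\,d\zeta\Big]\not\equiv0 .
\end{equation}
There are data with Gaussian tails for which $c\ne0$. So the bound $\|u-f'(\eta_*)\|_{L^\infty_y}\lesssim x^{-\lambda_2}$ is optimal.
\end{theorem}

\begin{remark}
If $\gamma\in E$, one applies the theorem with a slightly smaller $\gamma$. If $u_0-1$ decays faster than every power, \eqref{expansion} holds to all orders. The decay in Theorem \ref{jly}(2) corresponds to $\gamma=2>\lambda_2$, so it already yields the term $x_*^{-\lambda_2}$. Logarithms can occur only if some $\lambda_j$ is a sum of smaller exponents. We do not decide whether this happens.
\end{remark}

\subsection{Main Ideas}
\emph{(a) Integrating the equation twice.} Let $\rho=u-\ub$ in von Mises coordinates. Then $\rho_X=(a\rho)_{\psi\psi}$ with $a=(u+\ub)/2$. So the first moment $\int\psi\rho\,d\psi$, when it exists, is exactly conserved, and a second primitive $V$ of $\rho$ solves $V_X=aV_{\psi\psi}$. This structure is classical for the porous medium equation \cite{Va}, and its use for convergence to similarity profiles goes back at least to Peletier \cite{Pe1,Pe2}. It replaces the nearly conserved weighted quantity of \cite{JLY}.

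\emph{(b) Recovering the sup norm.} We have $2V_X=u^2-\ub^2$, so a bound on $V$ controls averages of $u^2-\ub^2$ in $X$. A barrier at the wall and the interior H\"older estimate turn this into a pointwise bound. No smallness is needed.

\emph{(c) Comparison with the heat flow.} For general data $V$ is unbounded. We therefore estimate only its difference from the corresponding primitive for the heat equation. The result is similar in spirit to Wiegner's theorem for the Navier--Stokes equations \cite{Wi}.

\emph{(d) Removing the first mode.} The shift \eqref{x0} makes the first moment vanish. Then $V$ vanishes both at the wall and at infinity, and it solves an equation with linear part $\M$ and a quadratic forcing. We expand $V$ by iteration. Polynomial tails are handled by an operator splitting of the kind used in \cite{GMM}.

\subsection{Structure of the Paper}
Section \ref{prelim} collects basic lemmas. Section \ref{heat} compares \eqref{pme} with the heat equation, and Section \ref{linear} studies $\M$. The main theorems are proved in Section \ref{proofs}. Appendix \ref{app} contains the derivative estimates in von Mises coordinates.

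\medskip
\textit{Notations.} We write
\begin{gather*}
\tau=X+1,\quad s=\log\tau,\quad Y=\psi/\sqrt\tau,\quad\zeta=f^{-1}(Y),\quad\langle Y\rangle=(1+Y^2)^{1/2},\\
\rho=u-\ub,\quad\phi=u^2-\ub^2,\quad r=\rho/\ub,\quad a=(u+\ub)/2,
\end{gather*}
where the second line is understood in von Mises coordinates. The derivative $\p_X$ is taken at fixed $\psi$, and $\p_s$ at fixed $Y$. The symbol $\|\cdot\|$ is the supremum over the vertical variable. Constants in $\lesssim$ and $\sim$ may depend on the solution and on fixed parameters. In Section \ref{heat} they depend only on the number $\Lambda$ of Lemma \ref{comparable}.

\section{Preliminary}\label{prelim}

\begin{lemma}\label{blasius}
\begin{itemize}
\item[(1)] We have $f''>0$ and $f'''\le0$. The function $f(\zeta)/\zeta^2$ is smooth and positive on $[0,\infty)$, and $f(\zeta)-\zeta$ is bounded. The function $1-f'$ and all its derivatives are $O(e^{-\zeta^2/5})$.
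\item[(2)] We have $F\sim\min(1,\sqrt Y)$, $FW''+\frac Y2W'=0$, and $0<YW'<W$ for $Y>0$. Moreover $W'\sim e^{-Y^2/4}$ and $0<1-W\lesssim e^{-Y^2/4}$.
\item[(3)] $\int_0^\infty Y(1-F)\,dY=\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is classical and follows from $f''=f''(0)\exp(-\frac12\int_0^\zeta f)$. Since $W'(Y)=2f''(\zeta)$, the Blasius equation gives $FW''+\frac Y2W'=0$. So $W$ is strictly concave, and
\[
W'(Y)=W'(0)\exp\Big(-\frac{Y^2}{4}-\int_0^Y\frac{z(1-F(z))}{2F(z)}\,dz\Big).
\]
The last integral is bounded by (1). This gives (2). Finally $YF'=-W''$, so $2\int Y(1-F)=\int Y^2F'=\int W'=1$.
\end{proof}

We use the maximum principle in the following form.

\begin{lemma}\label{mp}
Let $\Omega$ be a rectangle in the $(X,\psi)$ quadrant, or a region $\{X_0<X\le X_1,\ Y_0<Y<Y_1\}$ with $0\le Y_0<Y_1\le\infty$. Let $0\le b\le C$ and $c\ge-C$ in $\Omega$. Suppose $g\in C(\overline\Omega)\cap C^{1,2}(\Omega)$ is bounded above, satisfies $g_X-bg_{\psi\psi}+cg\le0$, and is nonpositive on the parabolic boundary. Then $g\le0$.
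\end{lemma}

\begin{proof}
For $\varepsilon>0$ the function $g-\varepsilon e^{(2C+1)X}\cosh\psi$ is a strict subsolution. It is negative on the parabolic boundary and for large $\psi$, so it cannot have a first zero.
\end{proof}

We also use two standard interior estimates for $g_t-bg_{\xi\xi}=g_1$, where $b$ lies between two positive constants \cite{Li}. The Krylov--Safonov estimate bounds a H\"older norm of $g$ on a smaller cylinder with the same top by $C(\sup|g|+\sup|g_1|)$. The Schauder estimates give higher regularity when the coefficients are regular. By \emph{interpolation} we mean the inequality $\|g\|_{C^l}\lesssim\|g\|_{C^0}^{1-l/n}\|g\|_{C^n}^{l/n}$ on a unit interval or square, with $n$ large.

From \eqref{pme} we obtain
\begin{equation}\label{eqphi}
\rho_X=\tfrac12\phi_{\psi\psi},\qquad\phi=2a\rho,\qquad\phi_X-u\phi_{\psi\psi}+A\phi=0,
\end{equation}
where, by Lemma \ref{blasius},
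\[
0\le A=-\frac{(\ub^2)_{\psi\psi}}{u+\ub}=\frac{YW'}{2\tau F(u+\ub)}\le\frac1{2\tau}.
\]
The next lemma is known \cite{WZ2}. We include a short proof.

\begin{lemma}\label{comparable}
There is $\Lambda\ge1$, depending only on upper and lower bounds for $u(0,\psi)/F(\psi)$, such that $\Lambda^{-1}\ub\le u\le\Lambda\ub$ in von Mises coordinates.
\end{lemma}

\begin{proof}
By \eqref{data}, $u(0,\psi)\sim F(\psi)$. For $L>0$ the function $u_L=LF(\psi/\sqrt{LX+1})$ solves the equation in \eqref{pme}, and $u_L^2$ is concave in $\psi$. Hence $u^2-u_L^2$ solves an equation like the last one in \eqref{eqphi}, with a nonnegative potential. For large $L$ we have $u_{1/L}\le u\le u_L$ at $X=0$, and so everywhere by Lemma \ref{mp}. Both bounds are comparable to $\ub$.
\end{proof}

To return to physical coordinates, let $r(\zeta)$ be any continuous function with $\Lambda^{-1}\le1+r\le\Lambda$, and define
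\[
\mathcal U[r](\eta)=(1+r(\zeta))f'(\zeta),\qquad\text{where}\quad\eta=\int_0^\zeta\frac{d\zeta'}{1+r(\zeta')}.
\]
Since $dy=d\psi/u$ and $d\psi=\sqrt\tau f'(\zeta)\,d\zeta$, we have $u(x,y)=\mathcal U[r(x,\cdot)](\eta)$ and $\ub(x,y)=\mathcal U[0](\eta)$.

\begin{lemma}\label{coord}
If $r_1,r_2$ are as above and $|\zeta\p_\zeta r_2|\le\Lambda$, then $\|\mathcal U[r_1]-\mathcal U[r_2]\|\lesssim\|r_1-r_2\|$. Moreover,
\[
\|\rho\|\lesssim\|u-\ub\|_{L^\infty_y}\lesssim\|r\| .
\]
\end{lemma}

\begin{proof}
Let $\zeta_1,\zeta_2$ correspond to the same $\eta$. Then $\zeta_1\sim\zeta_2\sim\eta$ and $|\zeta_1-\zeta_2|\lesssim\eta\|r_1-r_2\|$. Since $\zeta\p_\zeta[(1+r_2)f']$ is bounded, the first claim follows. Taking $r_2=0$ gives the last inequality.

Next put $D=\|u-\ub\|_{L^\infty_y}$. Integration in $y$ gives $|f(\zeta)-f(\eta)|\le\eta D$. Since $F'=f''/f'\le1/\zeta$ and $\zeta\sim\eta$, we get $|f'(\zeta)-f'(\eta)|\lesssim D$. Hence $|\rho|=|u(x,y)-f'(\zeta)|\lesssim D$.
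\end{proof}

\section{Comparison with the Heat Flow}\label{heat}
Call a coefficient $b(X,\psi)$ \emph{admissible} if $\Lambda^{-1}F(Y)\le b\le\Lambda$. The functions $u$, $\ub$, $a$ and $1$ are admissible.

\begin{lemma}\label{barrier}
There is a bounded continuous function $B(Y)\ge0$ such that, for every admissible $b$,
\[
(\p_X-b\p_\psi^2)B(Y)\ge\tau^{-1}\langle Y\rangle^{-2}\qquad(Y>0).
\]
\end{lemma}

\begin{proof}
The left side is $\tau^{-1}(-bB''-\frac Y2B')$. Let $B_1=\int_0^Yz^{-1/2}e^{-nz^2}dz$. For $n$ large, $b(\frac1{4Y}+2nY)\ge\frac Y2$ for all $Y>0$. Hence
\[
-bB_1''-\frac Y2B_1'=\Big[b\Big(\frac1{2Y}+2nY\Big)-\frac Y2\Big]B_1'\ge\frac{bB_1'}{4Y}.
\]
This has a positive lower bound on every interval $(0,Y_0]$. For $B_2=\langle Y\rangle^{-2}$, the same expression is bounded, and it is at least $\frac12\langle Y\rangle^{-2}$ for large $Y$. Take $B=CB_1+2B_2$ with $C$ large.
\end{proof}

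For a function $g(X,\psi)$ set
\[
\A[g](X)=\sup_{X/2\le X_1\le X_2\le X}\Big\|\int_{X_1}^{X_2}g(X',\cdot)\,dX'\Big\|.
\]

\begin{lemma}\label{smoothing}
Let $b$ be admissible and $X\ge1$. Let $g$ be continuous on $[X/2,X]\times[0,\infty)$, smooth for $\psi>0$, and zero at $\psi=0$. Suppose $|g|+X|g_X-bg_{\psi\psi}|\le M$ on this strip. Then
\begin{itemize}
\item[(1)] $|g(X,\psi)|\lesssim M\,W(Y)$;
\item[(2)] $\|g(X)\|\le\varepsilon M+C_\varepsilon X^{-1}\A[g](X)$ for every $\varepsilon>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Use the variables $t=X'/X\in[\frac12,1]$ and $\xi=\psi/\sqrt X$. Then $\xi\sim Y$, $b\gtrsim\min(1,\sqrt\xi)$, and $|g_t-bg_{\xi\xi}|\le M$. Fix $t_0\in[\frac34,1]$. On $[t_0-\frac14,t_0]\times[0,1]$ consider
\[
M\big[4(t_0-t)+C(2\xi-\xi^{3/2})\big].
\]
Applying $\p_t-b\p_\xi^2$ gives $M(-4+\frac34Cb\xi^{-1/2})$, which is at least $M$ if $C$ is large. The function also dominates $|g|$ on the parabolic boundary. So $|g(t_0,\xi)|\le2CM\xi$, which proves (1).

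Choose $\delta_1$ with $4C\delta_1\le\varepsilon$. Then $|g(1,\xi)-g(t,\xi)|\le\varepsilon M$ for $\xi\le\delta_1$ and $t\ge\frac34$. For $\xi\ge\delta_1/2$ the equation is uniformly parabolic. The Krylov--Safonov estimate therefore gives $\delta=\delta(\varepsilon,\Lambda)\in(0,\frac14)$ such that the same inequality holds for $\xi\ge\delta_1$ and $t\ge1-\delta$. Averaging over $t\in[1-\delta,1]$ proves (2).
\end{proof}

Let $\tilde h$ be the bounded solution of the Dirichlet heat equation with initial value $\rho(0,\cdot)$. For $g\in\{\phi,\tilde h\}$ put
\[
N_g(X)=1+\sup_{0\le t\le X}(t+1)\|g(t)\|,\qquad\text{and set}\quad N=N_\phi,\quad\omega(X)=\frac{N(X)}{\tau}.
\]
The heat kernel satisfies
\begin{equation}\label{kernel}
0\le G(x,\psi,\psi')\lesssim\frac{\psi'}{x},\qquad\int_0^\infty G\,d\psi'\le1,\qquad G(x,\sqrt x,\psi')\gtrsim\frac{\psi'}x\ \text{ for }\psi'\le\sqrt x.
\end{equation}
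The initial value of $\tilde h-h$ is $1-F$. So $\|\tilde h-h\|\lesssim\tau^{-1}$, and $N_{\tilde h}\sim K$.

For $1\le t\le X$, Lemma \ref{smoothing} applies to $g\in\{\phi,\tilde h\}$ at time $t$, with $M\lesssim N_g(X)/t$. For $\phi$ this uses \eqref{eqphi}. Part (1), together with Lemma \ref{comparable} for $X\le1$, gives
\begin{equation}\label{relative}
|\phi|\lesssim\omega W,\qquad|r|\lesssim\omega\qquad\text{for all }X\ge0.
\end{equation}
Part (2) gives $N_g(X)\le C+C\varepsilon N_g(X)+C_\varepsilon\sup_{t\le X}\A[g](t)$. Also $\A[g]\le N_g\log2$. Taking $\varepsilon$ small, we obtain
\begin{equation}\label{average}
N_g(X)\sim1+\sup_{t\le X}\A[g](t),\qquad g\in\{\phi,\tilde h\}.
\end{equation}

\begin{proposition}\label{NK}
$N(X)\sim K(X)$ for all $X\ge0$.
\end{proposition}

\begin{proof}
Define
\[
Z(X,\psi)=\int_0^X\big(\tfrac12\phi-\tilde h\big)(X',\psi)\,dX'.
\]
This function is continuous and bounded on finite strips, and it vanishes for $X=0$ and for $\psi=0$. By \eqref{eqphi}, $Z_{\psi\psi}=\rho-\tilde h$ in distributions, and hence classically for $\psi>0$. Also $Z_X=a\rho-\tilde h$. So $Z$ satisfies two equations:
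\begin{equation}\label{eqZ}
Z_X-aZ_{\psi\psi}=(a-1)\tilde h,\qquad Z_X-Z_{\psi\psi}=(a-1)\rho .
\end{equation}
Moreover $|a-1|\le1-F+\frac12|\rho|\lesssim\langle Y\rangle^{-2}+|\rho|$.

Fix $X$, and write $N=N(X)$ and $K=K(X)$. For $t\le X$ we have
\[
\|\rho(t)\|\lesssim\min\Big(1,\frac N{t+1}\Big),\qquad\|\tilde h(t)\|\lesssim\min\Big(1,\frac K{t+1}\Big).
\]
By Lemmas \ref{mp} and \ref{barrier}, the first equation in \eqref{eqZ} gives
\[
|Z(t,\psi)|\lesssim KB(Y)+\int_0^t\min\Big(1,\frac{NK}{(t'+1)^2}\Big)dt'\lesssim K+\sqrt{NK}.
\]
In the same way, the second equation gives
\[
|Z(t,\psi)|\lesssim NB(Y)+\int_0^t\min\Big(1,\frac{N^2}{(t'+1)^2}\Big)dt'\lesssim N.
\]
Now $|\frac12\A[\phi](t)-\A[\tilde h](t)|\le2\sup_{t'\le t}\|Z(t')\|$. By \eqref{average}, the first bound yields $N\lesssim K+\sqrt{NK}$, so $N\lesssim K$. The second yields $K\lesssim N$.
\end{proof}

\section{The Linearized Operator}\label{linear}
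Note that $\p_s+\M=\tau(\p_X-\ub\p_\psi^2)$, so Lemma \ref{mp} applies to this operator. Note also that $\M\Theta=-FW'(\Theta'/W')'$. Let $\mathcal H$ be the $L^2$ space in \eqref{M}. Let $\mathcal V$ be the completion of $C_c^\infty(0,\infty)$ in the norm $\|\Theta\|_{\mathcal V}^2=\int|\Theta'|^2/W'\,dY$.

\begin{lemma}\label{spectrum}
The space $\mathcal V$ embeds compactly in $\mathcal H$, and
\begin{equation}\label{embed}
|\Theta(Y)|\lesssim e^{-Y^2/8}\|\Theta\|_{\mathcal V}.
\end{equation}
The self-adjoint operator $\M$ with form domain $\mathcal V$ has simple eigenvalues $\lambda_j-1\to\infty$, and $\frac74<\lambda_2<2$. Moreover $\M(YW')\ge\frac34YW'$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $|\Theta|^2\le(1-W)\|\Theta\|_{\mathcal V}^2$, which implies \eqref{embed}. We have $(1/W')'=Y/(2FW')$ and $F\le1$. Integrating $(Y\Theta^2/W')'$ therefore gives
\[
\int\frac{Y^2\Theta^2}{W'}\,dY\le16\|\Theta\|_{\mathcal V}^2 .
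\]
This controls the tail in $\mathcal H$. On bounded intervals $H^1$ embeds compactly in $C^0$ and $1/F$ is integrable. So the embedding is compact. As for any Sturm--Liouville operator with a regular endpoint, the eigenvalues are simple and the first eigenfunction $\Theta_2$ may be taken positive.

The function $\varphi=YW'$ lies in the domain of $\M$. Using $W''=-YW'/(2F)$ one computes
\[
\M\varphi=\Big(1-\frac{YW'}{4W}\Big)\varphi .
\]
By Lemma \ref{blasius}, $\frac34\varphi<\M\varphi<\varphi$. Pairing with $\Theta_2$ gives $\frac34<\lambda_2-1<1$.
\end{proof}

Fix $\kappa>0$. Let $\varpi$ be a smooth positive function on $[0,\infty)$ that equals $Y^{-2\kappa}+Y^{-2\kappa-1}$ for $Y\ge1$. For admissible $b$ and some $Y_0$,
\begin{equation}\label{weight}
-b\varpi''-\frac Y2\varpi'=\kappa\varpi+\frac12Y^{-2\kappa-1}+O(Y^{-2\kappa-2})\ge\kappa\varpi\qquad(Y\ge Y_0).
\end{equation}

\begin{lemma}\label{modes}
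Let $0<\sigma\le\kappa$ and $\sigma'>\sigma$, and suppose $\sigma$ is not an eigenvalue of $\M$. Let $R(s,Y)$ be continuous on $[1,\infty)\times[0,\infty)$, bounded on finite strips, and smooth for $Y>0$. Assume
\[
R(s,0)=0,\qquad|R(1,Y)|\lesssim\varpi,\qquad|(\p_s+\M)R|\lesssim e^{-\sigma's}\varpi .
\]
Then there are constants $c_j$ such that
\[
\Big|R-\sum_{\lambda_j-1<\sigma}c_je^{-(\lambda_j-1)s}\Theta_j\Big|\lesssim e^{-\sigma s}\varpi .
\]
\end{lemma}

\begin{proof}
By \eqref{weight} there is a nonnegative $\chi\in C_c^\infty([0,\infty))$ with $(\M+\chi)\varpi\ge\kappa\varpi$. Since $\chi R$ is continuous in $s$ with values in $\mathcal H$, the function
\[
R_2(s)=\int_1^se^{-(s-s')(\M+\chi)}\chi R(s')\,ds'
\]
is continuous with values in $\mathcal V$. So it is bounded on finite strips and zero at $Y=0$. By interior regularity it is smooth for $s>1$, $Y>0$.

The difference $R_1=R-R_2$ satisfies $(\p_s+\M+\chi)R_1=(\p_s+\M)R$. Also
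\[
(\p_s+\M+\chi)\big[(2e^{-\sigma s}-e^{-\sigma's})\varpi\big]\ge(\sigma'-\sigma)e^{-\sigma's}\varpi .
\]
The maximum principle gives $|R_1|\lesssim e^{-\sigma s}\varpi$.

Now $(\p_s+\M)R_2=\chi R_1$, $R_2(1)=0$, and $\|\chi R_1\|_{\mathcal H}\lesssim e^{-\sigma s}$. If $\lambda_j-1<\sigma$, the coefficient of $\Theta_j$ in $R_2$ is $c_je^{-(\lambda_j-1)s}+O(e^{-\sigma s})$, where
\[
c_j=\int_1^\infty e^{(\lambda_j-1)s}\langle\chi R_1,\Theta_j\rangle_{\mathcal H}\,ds .
\]
On the span of the other eigenfunctions, $\|e^{-t\M}\|_{\mathcal H\to\mathcal V}\lesssim t^{-1/2}e^{-\sigma''t}$ for some $\sigma''>\sigma$. By Duhamel's formula, that part of $R_2$ is $O(e^{-\sigma s})$ in $\mathcal V$. We conclude by \eqref{embed}.
\end{proof}

Let $\mathcal S$ be the class of smooth functions of $\zeta\in[0,\infty)$ whose derivatives of all orders are $O(e^{-c\zeta^2})$ for every $c<\frac18$. Let
\[
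\mathcal P=\{\Theta\in\mathcal V:\ \Theta/W\in\mathcal S,\ \Theta''/F\in\mathcal S\}.
\]

\begin{lemma}\label{profiles}
Each $\Theta_j$ belongs to $\mathcal P$. If $\Theta,\tilde\Theta\in\mathcal P$, $\mu\in\R$ and $n\ge0$, there is a polynomial $P(s)$ with coefficients in $\mathcal P$ such that
\[
(\p_s+\M)\big(e^{-\mu s}P\big)=e^{-\mu s}s^n\,\Theta''\tilde\Theta''.
\]
Its degree is at most $n$ if $\mu$ is not an eigenvalue of $\M$.
\end{lemma}

\begin{proof}
We first show that if $\Psi$ is in the domain of $\M$ and $(\M-\mu)\Psi=Wg$ with $g\in\mathcal S$, then $\Psi\in\mathcal P$. With $p=\Psi'$, the equation reads
\[
\p_\zeta\Psi=f'p,\qquad\p_\zeta p=-\tfrac12fp-\mu\Psi-(f')^2g .
\]
This linear system has smooth coefficients on $[0,\infty)$, so $\Psi$ and $p$ are smooth in $\zeta$ up to $0$. There $\Psi=\p_\zeta\Psi=0$. Hence $\Psi/W$ is smooth, and so is $\Psi''/F=\p_\zeta p/W$.

For large $\zeta$, \eqref{embed} gives the Gaussian bound for $\Psi$. Every interval of length $1/\zeta$ near $\zeta$ contains a point where $|p|\lesssim\zeta\sup|\Psi|$, the supremum being over that interval. Gronwall's inequality on the interval then gives the Gaussian bound for $p$. Differentiating the system gives it for all derivatives. So $\Psi\in\mathcal P$. Taking $g=0$ shows that $\Theta_j\in\mathcal P$.

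The product $\Theta''\tilde\Theta''$ lies in $W\mathcal S$. It is $O(e^{-\zeta^2/5})$, so it also lies in $\mathcal H$. We must solve $\p_sP+(\M-\mu)P=s^n\Theta''\tilde\Theta''$. On the kernel of $\M-\mu$ we integrate in $s$. On its orthogonal complement we apply $\sum_{i\le n}(-1)^i(\M-\mu)^{-i-1}\p_s^i$ to the right side. This gives a polynomial $P=\sum s^iP_i$ with coefficients in the domain of $\M$. Starting from the top degree, the first part of the proof shows successively that each $P_i\in\mathcal P$.
\end{proof}

\begin{lemma}\label{interp}
Let $R$ be a function of $Y$. Suppose that $g=R''/F$, as a function of $\zeta$, satisfies $\|g\|_{C^l([0,\infty))}\le C_l$ for all $l$, and that $\|R\|\le C_0$. Then $\|g\|\lesssim\|R\|^\theta$ for every $\theta\in(0,1)$, with a constant depending only on $\theta$ and the $C_l$.
\end{lemma}

\begin{proof}
Work on a unit interval in $\zeta$. By the mean value theorem, $R'$ is bounded at one of its points. The identities $\p_\zeta R'=(f')^2g$ and $\p_\zeta R=f'R'$ then bound $R$ in every $C^l$ norm in $\zeta$. By interpolation, $\|R\|_{C^6}\lesssim\|R\|^\theta$. Finally,
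\[
(f')^4g=f'\p_\zeta^2R-f''\p_\zeta R .
\]
Since $f'$ has only a simple zero at $0$, Taylor's formula gives $\|g\|_{C^0}\lesssim\|(f')^4g\|_{C^4}\lesssim\|R\|_{C^6}$.
\end{proof}

\section{Proof of Main Results}\label{proofs}

\subsection{The Exact Rate (Theorem \ref{main1})}
By Lemma \ref{coord} and \eqref{relative},
\begin{equation}\label{chain}
\|\phi\|\lesssim\|\rho\|\lesssim\|u-\ub\|_{L^\infty_y}\lesssim\|r\|\lesssim\omega .
\end{equation}
So the left side of \eqref{twosided} is comparable to $N(x)$, in either coordinate system. Proposition \ref{NK} completes the proof.\qed

\medskip
We now verify Example \ref{ex}. Since $\psi_0(y)\sim y$ for large $y$, part (a) follows from \eqref{kernel} by splitting the integral for $h$ at $\psi'=\sqrt x$. Part (b) follows from two integrations by parts, because $\int|\p_{\psi'}^2G|\,d\psi'\lesssim1/x$.

\subsection{The Rate $x^{-1}$ and the Shifted Origin (Theorem \ref{main2})}\label{origin}
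Condition \eqref{moment} is equivalent to $\int\psi|u(0,\psi)-1|\,d\psi<\infty$. If it holds, $K$ is bounded by \eqref{kernel}, and Theorem \ref{main1} gives the rate $(x+1)^{-1}$. If $u(0,\psi)-1$ has one sign for $\psi\ge\psi_1$, then \eqref{kernel} gives
\[
x|h(x,\sqrt x)|\ge c\int_{\psi_1}^{\sqrt x}\psi\,|u(0,\psi)-1|\,d\psi-C .
\]
Together with Theorem \ref{main1}, this proves the converse. It remains to prove \eqref{leading}.

\medskip
\textit{Step 1. The primitive.} Assume \eqref{moment} and set
\[
U(X,\psi)=\int_\psi^\infty(\psi'-\psi)\big(u(0,\psi')-1\big)\,d\psi'+\frac12\int_0^X(u^2-1)(X',\psi)\,dX'.
\]
By \eqref{pme} and \eqref{x0},
\begin{equation}\label{eqU}
U_{\psi\psi}=u-1,\qquad U_X=\tfrac12(u^2-1)=\tfrac12(u+1)U_{\psi\psi},\qquad U(X,0)=-\tfrac12(X+x_0).
\end{equation}
The function $U$ is bounded on finite strips. For each $X$ it tends to $0$ as $\psi\to\infty$, by dominated convergence.

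Choose $X_1\ge0$ with $T=X_1+x_0>0$, taking $X_1=0$ if $x_0>0$. Replace $u$ and $U$ by
\[
u(X_1+TX,\sqrt T\psi)\qquad\text{and}\qquad T^{-1}U(X_1+TX,\sqrt T\psi).
\]
In physical variables this is the symmetry $u(X_1+Tx,\sqrt Ty)$ of \eqref{prandtl}, and it turns $f'(y/\sqrt{x+x_0})$ into $\ub$. The new solution keeps the properties in Theorem \ref{oleinik} and Lemma \ref{comparable}, so all our estimates apply to it. It satisfies \eqref{eqU} with $x_0=1$. We call it the \emph{normalized} solution.

Let $\bar U$ be the primitive built in the same way from $\ub$. By Lemma \ref{blasius}(3), $\bar U(X,0)=-\frac12(X+1)$. So $V=U-\bar U$ satisfies
\begin{equation}\label{eqV}
V_{\psi\psi}=\rho,\qquad V_X=\tfrac12\phi=aV_{\psi\psi},\qquad V(X,0)=V(X,\infty)=0 .
\end{equation}
By the maximum principle $V$ is bounded. Hence $\A[\phi]$ is bounded, and so is $N$, by \eqref{average}. In self-similar variables,
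\begin{equation}\label{eqVs}
(\p_s+\M)V=\tfrac12e^s\rho^2=\tfrac12e^{-s}(V_{YY})^2 .
\end{equation}

\textit{Step 2. Decay of $V$.} By \eqref{relative}, the right side of \eqref{eqVs} is at most $Ce^{-s}$. Given $\varepsilon>0$, choose $s_0$ with $Ce^{-s_0}\le\varepsilon$. The continuous function $V(s_0,\cdot)$ vanishes at $0$ and at $\infty$, so $|V(s_0,Y)|\le\varepsilon+C_\varepsilon YW'$. By Lemma \ref{spectrum} and the maximum principle,
\[
|V|\le\varepsilon+C(e^{-s_0}-e^{-s})+C_\varepsilon e^{-\frac34(s-s_0)}YW'\qquad(s\ge s_0).
\]
Thus $\|V\|\to0$, and so $\A[\phi](X)\to0$. Since $N$ is bounded, Lemma \ref{smoothing}(2) gives $X\|\phi(X)\|\to0$. Then Lemma \ref{smoothing}(1) gives $X\|r(X)\|\to0$. By Lemma \ref{coord}, the original solution satisfies
\[
\big\|u-f'(y/\sqrt{x+x_0})\big\|_{L^\infty_y}=o(x^{-1}).
\]
Taylor's formula turns this into \eqref{leading}.\qed

\subsection{Derivatives (Theorem \ref{main3})}
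Write $\rho_k=\p_X^k\rho$. By Proposition \ref{NK}, $\omega\to0$. So Proposition \ref{reg} in the appendix applies and gives
\begin{equation}\label{regeq}
\big|\p_\zeta^l(\tau^k\rho_k/\ub)\big|\lesssim\omega(X)\qquad(X\ge1,\ k,l\ge0).
\end{equation}
For decaying data this can be refined.

\begin{lemma}\label{tail}
Suppose $N$ is bounded and $|\phi(0,\psi)|\lesssim\psi^{-2\gamma}$ with $\gamma>1$. Then the right side of \eqref{regeq} may be replaced by $\tau^{-1}\langle Y\rangle^{-2\gamma}$.
\end{lemma}

\begin{proof}
We have
\[
(\p_X-u\p_\psi^2)(\tau^{-1}Y^{-2\gamma})=\tau^{-2}Y^{-2\gamma}\big(\gamma-1+O(Y^{-2})\big),
\]
which is nonnegative for $Y\ge Y_0$ if $Y_0$ is large. For $Y\le Y_0$ we know that $|\phi|\lesssim\tau^{-1}$. Since $A\ge0$, the maximum principle in $Y>Y_0$ gives $|\phi|\lesssim\tau^{-1}\langle Y\rangle^{-2\gamma}$. Now use the local estimate \eqref{interior} for $Y\ge1$, and \eqref{regeq} for $Y\le1$.
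\end{proof}

Fix $x\ge1$ and put $T=x+1$. Introduce variables $t,\xi,\hat y$ by
\[
\tau=Tt,\qquad\psi=\sqrt Tf(\xi),\qquad y=\sqrt T\hat y.
\]
All estimates below are at $t=1$, where $\xi=\zeta$ and $\hat y=\eta$. As functions of $(t,\xi)$, let $p_0=\ub/f'(\xi)$ and $p_1=u/f'(\xi)$. Both are comparable to $1$. All derivatives of $p_0-1$ have Gaussian decay. By \eqref{regeq}, all derivatives of $p_1-p_0$ are $O(\omega)$.

For the solution with index $n\in\{0,1\}$ we have $\hat y=\int_0^\xi d\xi'/p_n$. Denote the inverse function by $\xi_n(t,\hat y)$. The physical derivative $\p_t^i\p_{\hat y}^j$ becomes
\[
\mathcal D_n=(\p_t+b_n\p_\xi)^i(p_n\p_\xi)^j,\qquad b_n=-p_n\int_0^\xi\p_t\Big(\frac1{p_n}\Big)d\xi'.
\]
All derivatives of $b_0$ are bounded, and those of $b_1-b_0$ are $O(\omega(1+\xi))$. So the coefficients of $\mathcal D_1$ are $O((1+\xi)^i)$, and those of $\mathcal D_1-\mathcal D_0$ are $O(\omega(1+\xi)^i)$. The physical difference is
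\[
\p_t^i\p_{\hat y}^j(u-\ub)=(\mathcal D_1\rho)(\xi_1)+\big((\mathcal D_1-\mathcal D_0)\ub\big)(\xi_1)+\big[(\mathcal D_0\ub)(\xi_1)-(\mathcal D_0\ub)(\xi_0)\big].
\]
Here $\xi_1\sim\xi_0=\eta$ and $|\xi_1-\xi_0|\lesssim\omega\eta$. The first term is $O(\omega(1+\eta)^i)$. The other two are $O(\omega)$, because all derivatives of $\ub$ of positive order have Gaussian decay. Since $\omega\sim K/\tau$, the first claim follows.

If $|u_0-1|\lesssim y^{-2\gamma}$ with $\gamma>1$, then $N$ is bounded by Theorem \ref{main2}. By Lemma \ref{tail}, all derivatives of $p_1-p_0$ are bounded in $L^1_\xi$. So all derivatives of $b_1$ are bounded, and the first term is $O(\tau^{-1})$ as well. This proves \eqref{gz}.\qed

\subsection{The Asymptotic Expansion (Theorem \ref{main4})}
Put $\kappa=\gamma-1$. Apply the maximum principle to \eqref{eqU} and to $(u^2-1)_X=u(u^2-1)_{\psi\psi}$, with barriers $Ce^{CX}\langle\psi\rangle^{-2\kappa}$ and $Ce^{CX}\langle\psi\rangle^{-2\gamma}$. This shows that $|U|\lesssim\langle\psi\rangle^{-2\kappa}$ and $|u^2-1|\lesssim\langle\psi\rangle^{-2\gamma}$ on finite strips. So these bounds survive the normalization of Section \ref{origin}. Undoing the normalization only multiplies $x_*$ by a constant, which preserves the form of \eqref{expansion}. We may therefore work with the normalized solution, for which $x_*=\tau$ and $\eta_*=\eta$.

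The function $V$ is bounded. By \eqref{weight}, $\varpi(Y)$ is a supersolution of $V_X=aV_{\psi\psi}$ for $Y\ge Y_0$. The maximum principle in $Y>Y_0$ and Lemma \ref{tail} give, for $s\ge1$,
\begin{equation}\label{start}
|V|\lesssim\varpi,\qquad|V_{YY}|\lesssim F\varpi,\qquad|\p_\zeta^l(V_{YY}/F)|\lesssim_l1 .
\end{equation}

\textit{Step 1. Expansion of $V$.} By a \emph{finite expansion} we mean a finite sum of terms $e^{-(\nu-1)s}s^n\Theta(Y)$ with $\nu\in E$ and $\Theta\in\mathcal P$. Every finite expansion satisfies the bounds \eqref{start}. Suppose that $V^{(0)}$ is a finite expansion with
\[
|V-V^{(0)}|\lesssim e^{-\sigma_0s}\varpi,\qquad0\le\sigma_0\le\kappa .
\]
This holds initially with $V^{(0)}=0$ and $\sigma_0=0$. By Lemma \ref{interp},
\[
|(V-V^{(0)})_{YY}|\lesssim e^{-(\sigma_0-\frac14)s}F .
\]
Hence $J=\frac12e^{-s}\big[(V_{YY})^2-(V^{(0)}_{YY})^2\big]$ satisfies
\begin{equation}\label{J}
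|J|\lesssim e^{-(\sigma_0+\frac34)s}\,W\varpi .
\end{equation}
The set $E$ is closed under addition, and $e^{-s}e^{-(\nu-1)s}e^{-(\nu'-1)s}=e^{-(\nu+\nu'-1)s}$. So Lemma \ref{profiles} gives a finite expansion $V^{(1)}$, with all $\nu\ge2\lambda_2$, such that
\[
(\p_s+\M)V^{(1)}=\tfrac12e^{-s}(V^{(0)}_{YY})^2 .
\]
By \eqref{eqVs}, $(\p_s+\M)(V-V^{(1)})=J$. Apply Lemma \ref{modes} to $V-V^{(1)}$ with any $\sigma$ such that
\[
0<\sigma\le\min(\kappa,\sigma_0+\tfrac12),\qquad\sigma+1\notin E,
\]
and add the resulting eigenfunction terms to $V^{(1)}$. This does not change the equation for $V^{(1)}$, and now $|V-V^{(1)}|\lesssim e^{-\sigma s}\varpi$.

Since $\gamma\notin E$, finitely many repetitions reach $\sigma=\kappa$. We repeat once more with $\sigma_0=\sigma=\kappa$, and put $R=V-V^{(1)}$ and $\Gamma=J/\tau$. Then
\begin{equation}\label{eqR}
R_X-\ub R_{\psi\psi}=\Gamma,\qquad|R|\lesssim\tau^{1-\gamma},\qquad|\Gamma|\lesssim\tau^{-\gamma-\frac34}W .
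\end{equation}

\textit{Step 2. Expansion of $r$.} We have $\Gamma=\frac12[\rho^2-(V^{(0)}_{\psi\psi})^2]$. By \eqref{regeq} and the definition of $\mathcal P$, each $\tau^n\p_X^n\Gamma$ is bounded. Interpolation in $X$ at fixed $\psi$ and \eqref{eqR} give $|\Gamma_X|\lesssim\tau^{-\gamma-1}$.

The function $g=R_X=\frac12\phi-V^{(1)}_X$ is continuous and bounded, and it vanishes at $\psi=0$. It solves
\[
g_X-\ub g_{\psi\psi}=\frac{\ub_X}{\ub}(g-\Gamma)+\Gamma_X,\qquad\Big|\frac{\ub_X}{\ub}\Big|\le\frac1{4\tau}.
\]
For $X\ge4$, Lemma \ref{smoothing} therefore applies with $M=C(\sup_{[X/2,X]}\|g\|+X^{-\gamma})$. Also $\A[g](X)\lesssim X^{1-\gamma}$ by \eqref{eqR}. Part (2) of the lemma gives
\[
X^\gamma\|g(X)\|\le C\varepsilon\sup_{X/2\le t\le X}t^\gamma\|g(t)\|+C_\varepsilon .
\]
Taking $\varepsilon$ small, we get $\|g\|\lesssim\tau^{-\gamma}$. Part (1) then gives $|g|\lesssim\tau^{-\gamma}W$. Since $\ub R_{\psi\psi}=g-\Gamma$, we conclude that
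\begin{equation}\label{rstar}
\|r-r_*\|\lesssim\tau^{-\gamma},\qquad r_*=\frac{V^{(1)}_{\psi\psi}}{\ub}=\sum_{i=1}^m\varepsilon_i\,g_i(\zeta).
\end{equation}
Here $g_i\in\mathcal S$, and each $\varepsilon_i$ has the form $\tau^{-\nu}s^n$ with $\nu\in E$. If $\gamma>\lambda_2$, the only term with $\nu=\lambda_2$ is $c_2\tau^{-\lambda_2}\Theta_2''/F$.

\medskip
\textit{Step 3. Physical coordinates.} By Lemma \ref{coord}, $\|u-\mathcal U[r_*]\|_{L^\infty_y}\lesssim\tau^{-\gamma}$ for large $\tau$. Regard $\varepsilon=(\varepsilon_1,\dots,\varepsilon_m)$ as a small independent parameter. In the relation
\[
\eta=\zeta-\int_0^\zeta\frac{r_*}{1+r_*}\,d\zeta',
\]
the integral has bounded derivatives of all orders in $(\varepsilon,\zeta)$. So $\zeta-\eta$ has bounded derivatives of all orders in $(\varepsilon,\eta)$. It follows that all derivatives of $\mathcal U[r_*]-1$ in $(\varepsilon,\eta)$ are $O(e^{-\eta^2/9})$.

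Expand $\mathcal U[r_*]$ at $\varepsilon=0$ to high order. The constant term is $f'(\eta)$, and the linear term is
\[
\sum_i\varepsilon_i\,\frac d{d\eta}\Big[f'(\eta)\int_0^\eta g_i\Big].
\]
Every nonconstant monomial in $\varepsilon$ has the form $\tau^{-\nu}s^n$ with $\nu\in E$, and those with $\nu>\gamma$ are $O(\tau^{-\gamma})$. This proves \eqref{expansion} with $\|\mathcal R\|_{L^\infty_y}\lesssim\tau^{-\gamma}$. It also identifies the term with $\nu=\lambda_2$, with $c=c_2$. We have $\Phi\not\equiv0$ because $\Theta_2''\not\equiv0$.

By \eqref{gz}, each $\tau^{i+j/2}\p_x^i\p_y^j\mathcal R$ is bounded. Interpolation in the rescaled variables $(t,\hat y)$ gives the stated bounds on the derivatives of $\mathcal R$.

\medskip
\textit{Step 4. Optimality.} Take $V_0\in C_c^\infty(0,\infty)$ nonnegative, not identically zero, and small in $C^2$. Let $u(0,\psi)=F(\psi)+V_0''(\psi)$. The corresponding $u_0(y)$ is smooth, equals $f'(y)$ near $0$, and is a translate of $f'$ for large $y$. So it satisfies \eqref{data} and has a Gaussian tail. Since $\int\psi V_0''\,d\psi=0$, we have $x_0=1$, and $V|_{s=0}=V_0$.

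The right side of \eqref{eqVs} is nonnegative. By the maximum principle and \eqref{embed},
\[
V\ge e^{-s\M}V_0=\langle V_0,\Theta_2\rangle_{\mathcal H}\,e^{-(\lambda_2-1)s}\Theta_2+o\big(e^{-(\lambda_2-1)s}\big).
\]
Hence $c=c_2\ge\langle V_0,\Theta_2\rangle_{\mathcal H}>0$.\qed

\appendix
\section{Appendix: Derivative Estimates up to the Wall}\label{app}
Write $\rho_k$, $\phi_k$, $\ub_k$ for $\p_X^k\rho$, $\p_X^k\phi$, $\p_X^k\ub$. The barriers used below are of the type found in \cite{WZ2,GZ}.

\begin{proposition}\label{reg}
Suppose $\omega(X)\to0$ as $X\to\infty$. Then $|\p_\zeta^l(\tau^k\rho_k/\ub)|\lesssim\omega(X)$ for all $k,l\ge0$ and $X\ge1$.
\end{proposition}

\begin{proof}
We use \eqref{relative} and the monotonicity of $N$. We also use that $\tau^j\ub_j/\ub$ is a fixed smooth function of $\zeta$ with bounded derivatives.

\medskip
\textit{Step 1. Interior estimates.} Fix $(X,\psi)$ with $X\ge1$, and let $\ell=\min(Y,1)$. Consider the cylinder
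\[
Q=\big\{(X+\ell^{3/2}\tau t,\ \psi+\ell\sqrt\tau\,\xi):\ -\tfrac14\le t\le0,\ |\xi|\le\tfrac12\big\}.
\]
On $Q$, both $u^2/\ell$ and $\ub^2/\ell$ are comparable to $1$ and solve $w_t=\sqrt w\,w_{\xi\xi}$. By the Krylov--Safonov and Schauder estimates, all their derivatives in $(t,\xi)$ are bounded on a smaller cylinder. Their difference then solves a linear equation with smooth coefficients. Since $\rho=\phi/(u+\ub)$, we obtain
\begin{equation}\label{interior}
|\p_X^k\p_\psi^l\rho|\lesssim\frac{\ell^{-1/2}\sup_Q|\phi|}{(\ell^{3/2}\tau)^k(\ell\sqrt\tau)^l}\lesssim\frac{\omega\,\ub}{(\ell^{3/2}\tau)^k(\ell\sqrt\tau)^l}.
\end{equation}
This proves the proposition in $Y\ge\delta$ for each fixed $\delta>0$.

\medskip
\textit{Step 2. The case $l=0$.} We prove by induction on $k$ that
\begin{equation}\label{time}
|\rho_k|\lesssim\omega\tau^{-k}\ub\qquad(X\ge1).
\end{equation}
The case $k=0$ is \eqref{relative}.

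First consider a bounded range $1\le X\le X_0$. By Lemma \ref{comparable}, $u\sim y\sim\sqrt\psi$ near the wall. By Theorem \ref{oleinik}, $\p_X=\p_x+(v/u)\p_y$ is then a smooth vector field tangent to the wall. So $\p_X^ku=O(\sqrt\psi)$, and \eqref{time} holds on this range with a constant depending on $X_0$.

Let $k\ge1$, and assume \eqref{time} for smaller indices. Differentiating $\phi=\rho^2+2\ub\rho$ gives
\begin{equation}\label{leibniz}
\phi_k=2u\rho_k+\sum_{j=1}^{k-1}\binom kj\rho_j\rho_{k-j}+2\sum_{j=0}^{k-1}\binom kj\rho_j\ub_{k-j}.
\end{equation}
Thus $|\phi_k-2u\rho_k|\lesssim\omega\tau^{-k}W$. Now use \eqref{leibniz} with $k+1$ in place of $k$, together with $2\rho_{k+1}=\p_\psi^2\phi_k$. For $Y\le1$ this gives
\begin{equation}\label{ineq}
|(\p_X-u\p_\psi^2)\phi_k|\le\frac\beta\tau\big(|\phi_k|+\omega\tau^{-k}Y\big),\qquad\beta=C_k\Big(1+\frac{\tau|\rho_1|}{\ub}\Big).
\end{equation}
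The function $\beta$ is bounded on bounded ranges of $X\ge1$.

Suppose that, for some $X_0\ge1$ and $\delta\in(0,1)$, a bounded function $B(Y)\ge Y$ satisfies
\begin{equation}\label{super}
-uB''-\frac Y2B'-(k+1)B\ge\beta(B+Y)\qquad\text{for }X\ge X_0,\ 0<Y<\delta .
\end{equation}
Fix $X_2>X_0$, and compare $\pm\phi_k$ with $MN(X_2)\tau^{-k-1}B(Y)$ on $\{X_0<X\le X_2,\ 0<Y<\delta\}$. For $M\ge1$ large and independent of $X_2$, this function dominates $|\phi_k|$ on the parabolic boundary. On $Y=\delta$ this follows from Step 1, and on $X=X_0$ and $Y=0$ it follows from the bounded range treated above. By \eqref{ineq} we can write
\[
(\p_X-u\p_\psi^2+c)\phi_k=e,\qquad|c|\le\beta/\tau,\qquad|e|\le\beta N(X_2)\tau^{-k-2}Y .
\]
So \eqref{super} and Lemma \ref{mp}, evaluated at $X=X_2$, give
\begin{equation}\label{concl}
|\phi_k|\lesssim\omega\tau^{-k}B(Y)\qquad(X\ge X_0,\ Y\le\delta).
\end{equation}

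First take $k=1$ and $B=\sqrt Y$. By \eqref{interior}, $\beta\lesssim1+\omega Y^{-3/2}$. We have $-uB''\gtrsim Y^{-1}$, while the other terms in \eqref{super} are $O(\sqrt Y+\omega Y^{-1})$. Since $\omega\to0$, \eqref{super} holds for $\delta$ small and $X_0$ large. Then \eqref{concl} gives $|\rho_1|\lesssim\omega/\tau$. Hence $\beta\lesssim Y^{-1/2}$ for $Y\le1$.

Now take any $k\ge1$, including $k=1$, and $B=2Y-Y^{3/2}$. Then $-uB''\gtrsim1$, while the other terms in \eqref{super} are $O(\sqrt Y)$. So \eqref{super} holds for $\delta$ small, and \eqref{concl} gives \eqref{time}.

\medskip
\textit{Step 3. Vertical derivatives.} On $Y\le1$, the variable $z=\sqrt Y$ is a smooth coordinate equivalent to $\zeta$. At fixed $X$ put
\[
P_k(z)=\tau^k\phi_k/z^2,\qquad Q_k(z)=\tau^k\rho_k/z .
\]
By Step 2, all these functions are $O(\omega)$. The identity $\p_\psi^2\phi_k=2\rho_{k+1}$ reads $\p_z(z^3\p_zP_k)=8z^4Q_{k+1}$. Since $P_k$ is bounded,
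\[
\p_zP_k(z)=8z^2\int_0^1t^4Q_{k+1}(tz)\,dt .
\]
Suppose $\|Q_k\|_{C^l[0,1]}\lesssim\omega$ for all $k$. Then $\|P_k\|_{C^{l+1}[0,1]}\lesssim\omega$ for all $k$. We have
\[
Q_0=\sqrt{(F/z)^2+P_0}-F/z,
\]
where $F/z$ is smooth and the radicand $(u/z)^2$ is comparable to $1$. So $\|Q_0\|_{C^{l+1}}\lesssim\omega$. Multiplying \eqref{leibniz} by $\tau^k/z^2$ then gives $\|Q_k\|_{C^{l+1}}\lesssim\omega$ successively for $k=1,2,\dots$. Induction on $l$ completes the proof.
\end{proof}

\end{document}
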